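# An Exact Renormalization Group Approach to the Isotropic Bak-Sneppen Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact renormalization group (RG) for reflection-symmetric Bak-Sneppen models in one dimension is constructed. All finite-range symmetric rules, including the original and the left-or-right rule, flow to one compact attractor of finite dimension. We prove that it contains a fixed point. Every fixed point obeys an exponent inequality that excludes the values found with earlier blocking schemes. It also has only finitely many relevant or marginal directions. By tuning these we obtain isotropic finite-range lattice models whose avalanches provably obey pure power laws with the exponents of the fixed point.

## I. Introduction

The Bak-Sneppen (BS) model [1] is the standard example of self-organized criticality in a model of evolution. Its exponents are well known from simulations [2]. Marsili [3] proposed a real-space RG for a left-or-right (L/R) version. Mikeska [4] corrected it, evaluated it by Monte Carlo sampling, and required the blocking diagram to commute. Both schemes keep a single distribution as coupling, and the error of this truncation is not controlled.

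Exact equations describe how avalanches change with the threshold [5–7]. Maslov et al. [6] noted that the isotropic model has a closed equation for the two ends of an avalanche, but obtained no exponents from it. Hénard recently proved that the transition is sharp [8] and bounded the critical tail of the anisotropic model [9]. To our knowledge, neither an exact fixed point nor the existence of the exponents has been established for an isotropic finite-range model.

This paper provides both. Section II defines the RG and section III constructs its attractor. Section IV treats the fixed point, and section V its stability and its realization on the lattice. We do not prove that the L/R rule itself converges to a fixed point.

## II. The exact RG-approach to the BS-model

A *rule* is a probability law $\mu_0$ on pairs $(L,R)$ of nonnegative integers. It has bounded support, is symmetric under $L\leftrightarrow R$, and is not concentrated at $(0,0)$. In each step we locate the site $i$ of the minimal value, draw $(L,R)$, and give the sites $i-L,\dots,i+R$ independent uniform values. The original model has $(L,R)=(1,1)$. The L/R-model has $(1,0)$ or $(0,1)$.

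A $\rho$-avalanche starts with an update at the origin, all other values being above $\rho$. It stops when the minimum exceeds $\rho$. Let $S$ be its duration, $A=[-L,R]$ the updated interval, and $\ell=L+R$. The spatial size used in [4] differs from $\ell$ by a bounded amount. The exponents are defined by
$$P_c(\ell\ge n)\approx n^{1-\tau_\xi},\quad P_c(S\ge s)\approx s^{1-\tau},\quad z=\frac{\tau_\xi-1}{\tau-1},\quad \langle S\rangle\approx(\rho_c-\rho)^{-\gamma}.$$
We write $\asymp$ when a ratio stays between two positive constants.

Put $t=-\ln(1-\rho)$ and let $\mu_t$ be the law of $A$. The decomposition of [5,7] applies to every rule. An avalanche confined to a finite interval ends almost surely. Values above $\rho$ were never selected, so given the history the final values in $A$ are independent and uniform above $\rho$. As $t$ grows, each site $y\in A$ therefore starts at rate one an independent avalanche $(A',S')$ of the current level. This changes $S$ to $S+S'$ and $A$ to
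$$A\vee_yA'=\big(\max(L,L'-y),\ \max(R,R'+y)\big).$$
Hence
$$\partial_t\langle f\rangle=\iint\mu_t(dA)\,\mu_t(dA')\sum_{y\in A\cap\mathbb Z}[f(A\vee_yA')-f(A)].\tag{2.1}$$
We use the moments $M_k=\langle R^{k+1}\rangle/(k+1)$, $k>-1$, and set $t_c=\sup\{t:M_0<\infty\}$.

Let $J$ consist of $n$ consecutive sites and put $h(x)=P(x+A\not\subset J)$. Then
$$U(n):=\langle\min(\ell,n)\rangle=\sum_{x\in J}h(x),\qquad \partial_th(x)=\sum_{y\in J}P(y\in x+A\subset J)\,h(y).$$
Since $\sum_xP(y\in x+A\subset J)\le1+U$,
$$\partial_tU\le U(1+U).\tag{2.2}$$
Thus $t_c>0$, $M_0$ cannot jump to infinity, and $t_c-t\ge1/(1+2M_0)$.

At most $\min(\ell+1,\ell')$ values of $y$ change $A$, and the new length is at most $2\max(\ell,\ell')$. This gives
$$\partial_t\langle\ell^k\rangle\le C_k(1+M_0)\langle\ell^k\rangle,\qquad k>0.\tag{2.3}$$
Applied first to $\min(\ell,n)^k$, the estimate shows that all moments are finite below $t_c$.

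**The continuum flow.** Now allow real $L,R\ge0$. Test functions are symmetric, vanish at the origin, and have finite norm $\|f\|=\operatorname{ess\,sup}|\partial_Rf|/(1+\ell^2)$. Let $\mathcal B$ be the completion of the compactly supported symmetric signed measures in the dual norm. The test functions form its dual space, and a positive measure has norm $\langle\ell+\ell^3/3\rangle$. Define
$$\Phi_f(A,A')=\int_{-L}^{R}[f(A\vee_yA')-f(A)]\,dy,\qquad Q(\mu,\mu')[f]=\iint\Phi_f\,d\mu\,d\mu'.$$
The function $\Phi_f$ vanishes if $A=0$ or $A'=0$. For smooth $f$,
$$\partial_{R'}\Phi_f=\int_{\max(-L,R-R')}^{R}(\partial_Rf)\big(\max(L,L'-y),R'+y\big)\,dy .$$
A further derivative in $L$ or $R$ produces boundary terms and an integral of $\partial_L\partial_Rf$, which equals a difference of two values of $\partial_Lf$. All mixed derivatives are thus bounded by $6\|f\|(1+\ell^2)(1+\ell'^2)$. So $Q$ is a bounded bilinear map, and
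$$\partial_t\mu=Q(\mu,\mu)\tag{2.4}$$
generates a smooth local flow $\Psi_t$ on $\mathcal B$.

The block transformation $B_{\kappa,\eta}$ multiplies lengths by $\eta$ and masses by $\kappa$. For (2.4) the blocking diagram commutes exactly:
$$B_{\kappa,\eta}\Psi_{\kappa\eta t}=\Psi_tB_{\kappa,\eta}.$$
On the lattice, the sum in (2.1) differs from the integral by at most the supremum plus the total variation of the summand. This is $O(\|f\|\ell'(1+\ell^2)(1+\ell'^2))$. The blocked lattice law $\tilde\mu_t=B_{\kappa,\eta}\mu_{\kappa\eta t}$ therefore satisfies
$$\|\partial_t\tilde\mu-Q(\tilde\mu,\tilde\mu)\|\le C\eta\,(\kappa+\|\tilde\mu\|)\,\|\tilde\mu\|.\tag{2.5}$$

For $0<p<1$, the positive measures with $M_{-p}+M_3\le C$ form a compact subset of $\mathcal B$. Indeed, very short and very long intervals contribute uniformly little to the norm, and the rest has bounded mass on a compact set.

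Each such measure is a limit of blocked rules. Restrict it to $\epsilon\le\ell\le1/\epsilon$, round down to $\eta\mathbb Z^2$, divide by a large $\kappa$, and put the missing probability at the origin. Let $\epsilon$ and $\kappa\eta$ tend to zero. By (2.3), (2.5) and Gronwall's lemma, $\Psi_t$ preserves positivity and the finiteness of $M_{-p}$ and $M_3$, and it exists as long as $M_0$ is finite.

**The RG.** Define the correlation length, the normalized law and the RG-time by
$$\Lambda=(M_2/M_0)^{1/2},\qquad\hat\mu=B_{\Lambda/M_0,\,1/\Lambda}\,\mu,\qquad\sigma=\int_0^tM_0\,dt'.$$
Thus $\hat\mu$ has $M_0=M_2=1$. The transformation $\mathcal R_\sigma$ evolves a normalized measure by (2.4) up to RG-time $\sigma$ and normalizes it again. On the lattice $\Lambda\ge M_0/\sqrt3$, so the error (2.5) in normalized units is $O(1/M_0)$.

## III. Realization of the RG-approach using moments

Put $\pi_t=M_0/\Lambda$, $\chi_t=\langle S\rangle_t$ and $s_t=\chi_t/\pi_t$.

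**Result 1.** *There is a compact $\mathcal R$-invariant set $\mathcal A$ that $\hat\mu_t$ approaches as $t\uparrow t_c$, for every rule. Moreover,*
$$t_c-t\asymp\frac1{M_0},\qquad\chi_t\asymp e^{2\sigma},\qquad P_c(\ell\ge\Lambda)\asymp P_c(S\ge s_t)\asymp\pi_t.\tag{3.1}$$

**Moment equations.** For a normalized $\mu$ let $u(r)=\mu(R\ge r)$ and $g(l,r)=\mu(L\ge l,R\ge r)$. Separating new avalanches started to the right and to the left of the origin, (2.4) gives
$$\partial_tu(r)=\int_0^r[u(y)-u(r)]\,u(r-y)\,dy+\int_0^\infty[u(l)-g(l,r)]\,u(l+r)\,dl\ \ge0.\tag{3.2}$$
As in [9], we regard $u$ as a decreasing probability density. Let $X,X'$ be independent with this density and distribution function $F=1-\bar F$, and put $m_k=EX^k$. Multiplying (3.2) by $r^k$ and integrating gives the rate
$$q_k=E\Big[(X+X')^k+\tfrac12|X-X'|^k-\tfrac12\max(X,X')^k\Big]-\iint r^kg(l,r)\,u(l+r)\,dl\,dr.$$
Unbounded test functions are admitted by truncation, with the bound behind (2.3) as majorant. With $a=q_0$ and $v=(q_2-a)/2$,
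$$\frac{d\ln M_0}{d\sigma}=a,\qquad\frac{d\ln\Lambda}{d\sigma}=v,\qquad\frac{dm_k}{d\sigma}=q_k-(a+kv)m_k.\tag{3.3}$$
For $f=R^{k+1}$ the summand in (2.1) is nonnegative and increasing in $y$. The lattice correction to $\partial_tM_k$ therefore lies in $[0,C_kM_k]$, and the logarithmic derivatives in (3.3) change by $O(1/M_0)$.

Since $g(l,r)\le u(\max(l,r))$ and $u$ decreases,
$$\Gamma(x):=\int_0^xg(l,x-l)\,dl\le2[F(x)-F(x/2)]\le F(x).\tag{3.4}$$
Write $Y=\min(X,X')$. Using the symmetry of $g$ and $\int r^2u\bar F\,dr=\frac12EY^2$, we find
$$a=1-E\Gamma(X),\qquad q_1=2m_1-\tfrac12EY-\tfrac12E[X\Gamma(X)],\tag{3.5}$$
$$2+m_1^2\le a+2v\le2+m_1^2+\tfrac12EY^2.\tag{3.6}$$
Hence $\frac12\le a\le1$ and $\frac12\le v\le\frac32$. On the lattice $\partial_tM_0\ge M_0^2/2$, so $t_c-t\le2/M_0$. This proves the first relation in (3.1).

**An invariant set.** We have $q_3\le E(X+X')^3\le2m_3+6$ and $a+3v\ge\frac52$. Therefore
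$$dm_3/d\sigma\le6-m_3/2 .$$
If $m_3\le13$, then $m_1\ge m_2^2/m_3\ge1/13$. The Paley-Zygmund inequality then gives $P(X\ge1/26)\ge c_0:=1/676$.

To control short avalanches put $p=c_0^2/10$, $\phi=X^{-p}$ and $m=m_{-p}$. Given the larger of $X,X'$, the smaller has a decreasing density. Chebyshev's integral inequality thus yields
$$E|X-X'|^{-p}\le(1-p)^{-1}E\max(X,X')^{-p}.$$
By Jensen's inequality, $E\max(X,X')^{-p}\le E\min(\phi,m)=m-E(m-\phi)_+$. Using also $r^{-p}\ge(l+r)^{-p}$ and $\Gamma\le F$,
$$\begin{aligned}q_{-p}-am&\le pm-E(m-\phi)_++E[(m-\phi)\Gamma(X)]\\&\le pm-E[(m-\phi)_+\bar F(X)]\le pm-\tfrac12c_0^2(m-26^p).\end{aligned}$$
It follows that $dm/d\sigma\le-\frac14c_0^2\,(m-2\cdot26^p)$, where $2\cdot26^p<3$. The nonempty compact convex set
$$\mathcal K=\{\mu\ge0:\ M_0=M_2=1,\ M_3\le13,\ M_{-p}\le3\}$$
is therefore forward invariant, and $\mathcal R_\sigma$ is a continuous semiflow on it.

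The lattice corrections tend to zero, so every lattice trajectory eventually stays in $\mathcal K$. By (2.5) it follows $\mathcal R$ with vanishing error over any fixed interval of RG-time. Its limit points thus lie in $\mathcal A=\bigcap_\sigma\mathcal R_\sigma\mathcal K$.

**Critical tails.** On $\mathcal K$ we have $\langle R^3\rangle=3$, $\langle R\rangle=1$ and $\langle R^4\rangle\le52$. Hölder's inequality gives $\hat\mu(R\ge1)\ge c$, and hence $P_c(\ell\ge\Lambda)\ge c\pi_t$.

For the upper bound use $U_t(n)\le6M_0(n/\Lambda)^p$. Take $n=\lfloor\epsilon\Lambda\rfloor$, with a fixed $\epsilon$ so small that $1+U_t(n)\le M_0/4$ near $t_c$. Then (2.2) gives $1+U_{t_c}(n)\le M_0(t)/2$. Consequently
$$P_c(\ell\ge n/2)\le C\pi_t,\qquad\int_t^{t_c}(1+U)\,dt'\le1.\tag{3.7}$$

The duration obeys $\partial_t\chi=(1+2M_0)\chi$ [5], so $\chi_t=e^{t+2\sigma}$. Similarly,
$$\partial_t\langle S^2\rangle=(1+2M_0)\langle S^2\rangle+2\chi\langle(\ell+1)S\rangle .$$
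Both moments are finite below $t_c$, by truncation and Gronwall's lemma. Put $y=(\pi_t\langle S^2\rangle)^{1/2}/\chi_t$. The Cauchy-Schwarz inequality and $\langle(\ell+1)^2\rangle\le CM_0\Lambda$ give
$$\frac{dy}{d\sigma}\le\Big[\frac{a-v}2-1+o(1)\Big]y+C .$$
Hence $\langle S^2\rangle_t\le C\chi_t^2/\pi_t$.

Next let $V=\sum_{x\in J}\langle S\,1_{x+A\subset J}\rangle=\langle S(n-\ell)_+\rangle$. The argument for (2.2) gives $\partial_tV\le(1+U)V$. By (3.7),
$$\langle S\,1_{\ell\le n/2}\rangle_{t'}\le2e\,\chi_t\qquad(t\le t'\le t_c).$$
Markov's inequality and (3.7) now yield $P_c(S\ge s_t)\le C\pi_t$.

The same two bounds give $\langle S\,1_{S<s_t}\rangle_{t'}\le C'\chi_t$. Choose $t'$ a fixed RG-time later than $t$, such that $\chi_{t'}\ge(C'+1)\chi_t$. Then
$$P_c(S\ge s_t)\ge P_{t'}(S\ge s_t)\ge\chi_t^2/\langle S^2\rangle_{t'}\ge c\pi_t .$$
This completes the proof of Result 1.

The level $t_c$ is also the survival threshold, by the explosion argument of [9]. Since $a/v\ge\frac13$, we have $P_c(R\ge r)\ge cr^{-3/4}$. Above $t_c$ an endpoint at $r$ thus doubles at rate at least $cr^{1/4}$, and reaches infinity in any given time with positive probability.

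## IV. The fixed point and its exponents

Suppose that $\hat\mu_t$ converges for some rule. The limit is then a fixed point. By (3.1) and (3.3) the exponents exist in the logarithmic sense, and with $\alpha=1-a/v$ they are
$$\tau_\xi=1+\alpha,\qquad z=\alpha+\frac2v,\qquad\tau=1+\frac{v-a}{2+v-a},\qquad\gamma=\frac2a.\tag{4.1}$$
We call these the exponents of the fixed point.

**Result 2.** *The RG has a fixed point $\mu^\star\in\mathcal A$. Every fixed point in $\mathcal K$ satisfies*
$$1<\tau<\tfrac87,\qquad\tfrac94\le z<3,\qquad2<\gamma<4.$$
*With $\beta=2^\alpha$ and $G=a+2v-2$ it also satisfies $a\ge\beta/2$ and*
$$2(a+v)-2-\beta+\frac{\beta G}3\le\left[\frac{4(2-\beta)(a-\beta/2)}{3G}\right]^{1/2}.\tag{4.2}$$

**Existence.** We use a method familiar from coagulation equations [10]. By Schauder's theorem each map $\mathcal R_{2^{-j}}$ has a fixed point in $\mathcal K$. The sets of these fixed points are compact and nested. A point $\mu^\star$ of their intersection is fixed for all $\sigma$, by continuity. The corresponding solution of (2.4) is
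$$\mu^\star_t=B_{\Lambda^{-\alpha},\,\Lambda}\,\mu^\star,\qquad\Lambda=(1-at)^{-v/a},\qquad0\le t<1/a.\tag{4.3}$$

**Support.** Away from the origin, (2.4) consists of a positive gain term and a loss at rate $U(\ell)\le2M_0$. Let $\Sigma$ be the support of $\mu^\star$. By Duhamel's formula the support $\Lambda\Sigma$ of $\mu_t^\star$ increases with $t$. So $\Sigma$ contains arbitrarily short intervals.

The gain term shows that $A\vee_yA'\in\Lambda\Sigma$ whenever $A,A'\in\Sigma\setminus\{0\}$, $y\in A$ and $t>0$. Letting $t\to0$ gives $A\vee_yA'\in\Sigma$. Attaching short intervals and their mirror images at the two ends approximates any $(L,R)$. Hence $\Sigma$ is the whole quadrant.

**Positivity of $\alpha$.** In the continuum, (2.2) becomes $\partial_tU\le U^2$. Choose $n$ with $U_0(n)\le a/2$, so that $U_t(n)\le a$ for all $t<1/a$. Then
$$\mu_t^\star(\ell\ge n)\le a/n,\qquad\mu_t^\star(n/2\le\ell\le n)\ge e^{-1}\mu^\star(n/2\le\ell\le n)>0 .$$
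If $\alpha\le0$, the first bound and (4.3) force $\alpha=0$ and a finite total mass of $\mu^\star$. The left side of the second bound then tends to zero, a contradiction. Thus $\alpha>0$ and $\tau>1$.

**Bounds on $z$.** Integrate the inequality $\bar F^2\ge2\bar F\,(c-dx)-(c-dx)_+^2$ with $c=\frac43m_1^2$ and $d=\frac89m_1^3$. This gives the Carlson-type bound
$$EY\ge\tfrac89m_1^3 .$$
A decreasing density is a mixture of uniform ones. For uniform variables on $[0,1]$ and $[0,r]$, $r\le1$, the squared minimum has mean $r^2/3-r^3/6\le r/6$. This is $\frac23$ times the product of the two means, so $EY^2\le\frac23m_1^2$. With (3.6) we obtain
$$0<G\le\tfrac43m_1^2,\qquad EY/m_1\ge\tfrac23G.\tag{4.4}$$
At a fixed point $a+v=q_1/m_1$, so (3.5) gives $2-a-v\ge G/3$. Since $z-2=(2-a-v)/v$ and $3-z=G/v$, we have $\frac94\le z<3$.

**Proof of (4.2).** By (3.2) and (4.3), $x^\alpha u(x)$ is nonincreasing. Hence $F(x/2)\ge\frac\beta2F(x)$. By (3.4), the function $w=(2-\beta)F-\Gamma$ then takes values in $[0,2-\beta]$. Using (3.5) and $E[XF(X)]=m_1-\frac12EY$,
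$$Ew(X)=a-\frac\beta2,\qquad\frac{E[Xw(X)]}{m_1}=2(a+v)-2-\beta+\frac\beta2\,\frac{EY}{m_1}.$$
The Cauchy-Schwarz inequality gives $E[Xw]^2\le(2-\beta)Ew$. Inserting (4.4) proves (4.2). We also get $a\ge\beta/2>\frac12$, while $a<1$ because $\Gamma>0$. Thus $2<\gamma<4$.

**Bound on $\tau$.** Apply $\sqrt{xy}\le4x+y/16$ to (4.2), with $x=a-\beta/2$. This gives
$$2(v-a)\le2-\beta-\frac{\beta G}3+\frac{2-\beta}{12G}.$$
The right side decreases in $\beta$ and in $G$. Suppose $v-a\ge\frac13$, so that $G\ge3a-\frac43$.

- If $a\le\frac23$, then $\alpha\ge\frac13$, $\beta\ge1.25$, $a\ge0.625$ and $G\ge0.54$. The right side is below $0.65$.
- If $a>\frac23$, then $\alpha\ge\frac14$, $\beta\ge1.18$ and $G\ge\frac23$. The right side is below $0.661$.

Both cases contradict $2(v-a)\ge\frac23$. Hence $\tau<\frac87$, and Result 2 is proved.

**Comparison with earlier estimates.** Table I lists the published values. Those of [4] correspond to $a=0.6933$ and $v=0.9780$. The two sides of (4.2) are then $0.384$ and $0.361$. For the values of [3] they are $0.481$ and $0.408$. Both sets violate (4.2), by much more than the statistical errors quoted in [4] allow. No symmetric rule whose normalized avalanche law converges can have either set of exponents.

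For orientation only, inserting the trial shape $g=e^{-l-r}$ into (3.5) gives $z=17/7$, $\tau=18/17$ and $\gamma=8/3$. These are close to the simulations. This approximation is uncontrolled and is not used in any proof.

## V. The lattice realization of the fixed point

Fix a large block factor $\lambda$. Let $\mathcal T$ evolve a normalized measure until $\Lambda=\lambda$ and then normalize it. Since $v\ge\frac12$, the implicit function theorem makes $\mathcal T$ a smooth map near $\mathcal K$ in the affine space $M_0=M_2=1$.

**Result 3.** *The attractor $\mathcal A$ has finite box dimension. At any fixed point $\mu^\star\in\mathcal K$, the spectrum of $D\mathcal T$ in $|\zeta|\ge1$ consists of finitely many eigenvalues, of total multiplicity $N<\infty$. There is a continuous $N$-parameter family of finite-range symmetric rules that contains a rule with $\hat\mu_t\to\mu^\star$ and*
$$P_c(\ell\ge n)\asymp n^{1-\tau_\xi},\qquad P_c(S\ge s)\asymp s^{1-\tau},\qquad\langle S\rangle\asymp(\rho_c-\rho)^{-\gamma}.\tag{5.1}$$
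*The exponents are those of $\mu^\star$. Every sufficiently small continuous deformation of the family, within a fixed range, also contains such a rule.*

**The linearized flow.** Up to an operator of finite rank, $D\mathcal T(\mu)$ is the linearized flow followed by a block transformation. Its adjoint sends $f$ to $f_0$, where $f_s$ solves
$$-\partial_sf_s(A)=\int\mu_s(dA')\,[\Phi_{f_s}(A,A')+\Phi_{f_s}(A',A)],\qquad f_t(A)=\frac\lambda{M_0(t)}f(A/\lambda),$$
and $t$ is the level at which the step ends. Write $\varphi=\partial_Rf$. The $R$-derivative of the right side of the evolution equation is $\mathcal P\varphi+Zf$, with
$$\mathcal P\varphi=\int\mu(dA')\Big\{\int_A[1_{R'+y<R}\,\varphi(A\vee_yA')-\varphi(A)]\,dy+\int_{A'}1_{R+y>R'}\,\varphi(A'\vee_yA)\,dy\Big\},$$
$$Zf=\int\mu(dA')\,[f(A\vee_RA')-f(A)].$$
The operator $\mathcal P$ is positive apart from the bounded diagonal term $-U(\ell)$.

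We work in normalized units, with constants uniform on $\mathcal K$. For a function $w(R)\ge0$,
$$\mathcal Pw\le-F(R)w(R)+\int_0^Ru(y)w(R-y)\,dy+\int_0^\infty[u(y)-u(y+R)]\,w(R+y)\,dy.$$
Inserting $w=1$ and $w=R$ gives $\mathcal P1\le F(R)$ and $\mathcal PR\le R$. Each of the two kinds of jump increases $\ell$ by at most $\ell'$, at rate at most $\ell'\mu(dA')$. Hence $\mathcal P\ell^2\le\ell^2+C(1+\ell)$.

Put $W=1+c_1R+c_2\ell^2$, $\mathcal D=L\partial_L+R\partial_R$ and $\delta=10^{-3}$. On $\mathcal K$ we have $a\ge\frac12$, $a+v\ge\frac54$ and $a+2v\ge2+\frac1{169}$. Therefore
$$(a-2\delta)W+v\mathcal DW\ge\tfrac14+\tfrac98c_1R+(2+\delta)c_2\ell^2 .$$
Since $F(R)\le3R^p$ and $F\le1$, we can choose $c_1$ with $F(R)\le(1+c_1R)/8$. Then choose $c_2>0$ with $c_2C(1+\ell)\le\frac18+\frac\delta2c_2\ell^2$. This yields
$$(a-2\delta)W+v\mathcal DW-\mathcal PW\ge(1+\delta/2)\,c_2\ell^2.\tag{5.2}$$

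Now suppose $|\varphi|\le W$. Attaching $A'$ at the right end increases the length by $R'+(L'-\ell)_+$, and $\langle R'\rangle=1$. Hence $|Zf|\le(1+\delta/2)c_2\ell^2$ for $\ell$ larger than some $K$.

For $\ell\le K$, the intervals with $\ell'\notin[\epsilon,1/\epsilon]$ contribute at most $\delta$ to $|Zf|$ if $\epsilon$ is small. The others have mass at most $2/\epsilon$. Together with (5.2), and with $K'=K+1/\epsilon$, we get
$$\mathcal PW+|Zf|\le(a-\delta)W+v\mathcal DW+C\sup_{\ell\le K'}|f|.\tag{5.3}$$

Compare $|\partial_Rf_s|$ with $W_s(A)=e^{\delta\sigma}W(A/\Lambda)/M_0$. In normalized units, $-\partial_\sigma W_s$ is $(a-\delta)W+v\mathcal DW$. By (5.3) and the positivity of $\mathcal P+U$, the supremum of $|\partial_Rf_s|/W_s$ can grow backwards in $s$ only through the last term of (5.3). One step takes an RG-time of at least $\frac23\ln\lambda$. Thus
$$\|f_0\|\le C\lambda^{-2\delta/3}\|f\|+C_\lambda\sup_{s\le t}\ \sup_{\ell\le\lambda K'}|f_s(A)|,\tag{5.4}$$
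with $C$ independent of $\lambda$. The last seminorm is compact by the Arzelà-Ascoli theorem, because $f_s(A)$ is locally Lipschitz in $(s,A)$, uniformly for $\|f\|\le1$.

We use two standard facts [11]. The ball measures of noncompactness of an operator and its adjoint differ by at most a factor two, and each bounds the essential spectral radius. By (5.4) we can therefore fix $\lambda$ such that, for every $\mu\in\mathcal K$, $D\mathcal T(\mu)$ maps the unit ball into finitely many balls of radius $\frac18$. Its essential spectral radius is then at most $\frac18$, which proves $N<\infty$.

The dimension follows from Mañé's covering argument [12]. By compactness there is an integer $j$ such that $\mathcal T$ maps any small ball of radius $r$ centered in $\mathcal A$ into $j$ balls of radius $r/4$. Since $\mathcal T\mathcal A=\mathcal A$, recentering shows that halving the radius multiplies the covering number of $\mathcal A$ by at most $j$. The box dimension is thus at most $\log_2j$.

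**Tuning the rule.** We use a finite-dimensional shooting argument, as in the construction of blow-up profiles [13]. Let $\hat\mu_n$ be the normalized lattice law at the level where $\Lambda=\lambda^n\Lambda(0)$. If $M_0(0)$ is large, each step multiplies $M_0$ by at least $\lambda^{1/4}$, because $a/v\ge\frac13$. By (2.5), as long as $\hat\mu_n$ is near $\mu^\star$,
$$\|\hat\mu_{n+1}-\mathcal T\hat\mu_n\|\le C\lambda^{-n/4}/M_0(0).\tag{5.5}$$
Each $\hat\mu_n$ depends continuously on the rule. Indeed, by the estimate behind (2.3), equation (2.1) has a bounded bilinear right side in the norm $\sum_A|\mu(A)|(1+\ell)^3$.

Choose $r\in(\lambda^{-1/4},1)$ such that $D\mathcal T(\mu^\star)$ has no spectrum in $r\le|\zeta|<1$. Then $H=D\mathcal T(\mu^\star)/r$ is hyperbolic. Its unstable space $E$ has dimension $N$; let $P$ be the spectral projection onto it. Put $y_n=(\hat\mu_n-\mu^\star)/(\epsilon r^n)$. By (5.5) and the smoothness of $\mathcal T$, whenever $\|y_n\|\le2$,
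$$y_{n+1}=Hy_n+e_n,\qquad\|e_n\|\le C\Big(\epsilon+\frac1{\epsilon M_0(0)}\Big).\tag{5.6}$$

Fix a small $\theta>0$. Since $\mu^\star$ has full support, the measures $\psi\mu^\star$ with bounded symmetric $\psi$ are dense in $\mathcal B$. Those with $M_0=M_2=0$ are dense in the tangent space. So there is a linear map $\iota$ from $E$ into these measures with $\|\iota x-x\|\le\theta\|x\|/2$.

For small $\epsilon$, the measures $\mu^\star+\epsilon\,\iota x$ with $\|x\|\le1$ are positive. Discretize them as in section II, with $\kappa\eta$ very small. This gives a family of finite-range symmetric rules, affine in $x$, with $M_0(0)$ as large as we wish. We can thus arrange that
$$\|y_0(x)-x\|<\theta,\qquad\text{and the bound in (5.6) is less than }\theta.\tag{5.7}$$

Let $\vartheta_n(x)$ be a continuous cutoff that equals $1$ if $\max_{i\le n}\|y_i\|\le1$ and $0$ if this maximum is at least $2$. The map
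$$x\mapsto P(x-y_0(x))-\sum_{n\ge0}\vartheta_n(x)\,(H|_E)^{-n-1}Pe_n(x)$$
is continuous and has norm at most $C\theta$. For small $\theta$, Brouwer's theorem gives a fixed point $x$ in the unit ball of $E$.

For this $x$ define $\tilde y_0=y_0$ and $\tilde y_{n+1}=H\tilde y_n+\vartheta_ne_n$. The unstable component is
$$P\tilde y_n=-\sum_{i\ge n}\vartheta_i\,(H|_E)^{n-i-1}Pe_i .$$
The stable component starts at size $O(\theta)$, is contracted, and is forced by terms of size $O(\theta)$. Hence $\|\tilde y_n\|\le C\theta<1$ for all $n$. By induction $\vartheta_n=1$ and $\tilde y_n=y_n$, so
$$\|\hat\mu_n-\mu^\star\|\le\epsilon r^n .$$
Only the open conditions (5.7) were used, so the conclusion survives small deformations of the family.

The increments of $\ln M_0$ and of $\sigma$ in step $n$ now differ from their fixed point values by $O(r^n)$. These errors are summable, which gives $M_0\asymp\Lambda^{1-\alpha}$ and $e^\sigma\asymp\Lambda^{1/v}$. Therefore $\pi_t\asymp\Lambda^{-\alpha}$, $s_t\asymp\Lambda^z$ and $\chi_t\asymp M_0^{2/a}$. Result 1 turns these relations into (5.1), and Result 3 is proved.

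## VI. Conclusions

We have replaced the truncated blocking schemes for the isotropic BS-model by an exact RG. The L/R-model and the original model approach the same finite-dimensional attractor, and this attractor contains a non-trivial fixed point. The fixed point governs finite-range lattice models with pure power laws, and its exponents are universal up to the tuning of finitely many parameters. The earlier RG estimates cannot be the exponents of any fixed point.

The result falls short of full universality. The rules of Result 3 are spread out and are not given explicitly. We have not shown that the fixed point is unique, that $N=0$, or that the L/R rule converges to it. All three statements would follow if $\mathcal A$ were a single linearly stable point. Our bounds on the exponents are also much less precise than the simulations.

**Table I.** Exponents of the one-dimensional isotropic model. The values of [3] are as quoted in [4]. Each earlier RG value lies in our range when taken alone; it is their combination that violates (4.2).

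| | RG [3] | RG [4] | Simulation [2] | Any exact fixed point |
|---|---|---|---|---|
| $\tau$ | 1.1204 | 1.1246(1) | 1.07(1) | $1<\tau<8/7$ |
| $z$ | 2.2975 | 2.336(1) | 2.43(1) | $9/4\le z<3$ |
| $\tau_\xi$ | 1.2766 | 1.2911(1) | | $1+z(\tau-1)$ |
| Inequality (4.2) | violated | violated | satisfied | proved |
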